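\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{times}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\sr}{{\mathscr R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\red}{\hfill $\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem*{s-rmk}{\sc Remark}

\title[Bergman interpolation and Harder--Narasimhan theory]
{Bergman interpolation and Harder--Narasimhan theory\\ for vector bundles on open Riemann surfaces}
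\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize interpolation and sampling in vector-valued Bergman spaces with matrix weights on finite Riemann surfaces. (At cylindrical punctures the characterization is for all shifts of the weight.) In rank greater than one it is not enough to count points, and the correct density involves the Nevanlinna characteristic of holomorphic curves. The result rests on a converse to the theorems of H\"ormander and Donnelly--Fefferman--Ohsawa: for a bundle of bounded curvature, $L^2$ solvability of $\dbar$ forces their curvature hypothesis to hold after a bounded change of metric. We also show that on every flat or hyperbolic Riemann surface, a bundle of bounded curvature has a Harder--Narasimhan filtration, whose slopes are intervals. These intervals give the best curvature bounds of an equivalent metric, and they decide exactly when $\dbar$ has closed range on the universal cover.
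\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be an open Riemann surface with conformal metric $\omega$, and let $E\to X$ be a holomorphic vector bundle of finite rank $r$ with a smooth Hermitian metric $h$. Since $E$ is holomorphically trivial, one can think of $h$ as a matrix weight. The associated Bergman space is
\[
\sh^2(X,h):=\left\{ f\in \co(X,E)\ ;\ \int_X |f|_h^2\,\omega<+\infty\right\}.
\]
A {\it tangential sequence} $S$ consists of a closed discrete set $\Gamma\subset X$ and a nonzero subspace $S_\gamma\subset E_\gamma^*$ for each $\gamma\in\Gamma$. It determines the Hilbert space $\ell^2(S,h):=\bigoplus_\gamma S_\gamma^*$ and the restriction map
\[
\sr_S f:=\big(f(\gamma)|_{S_\gamma}\big)_{\gamma\in\Gamma},\qquad f\in \sh^2(X,h).
\]
We call $S$ {\it interpolating} if the range of $\sr_S$ contains $\ell^2(S,h)$, and {\it sampling} if $\|\sr_Sf\|\asymp\|f\|$. For $r=1$, Varolin \cite{V1,V2} described interpolation on finite Riemann surfaces by comparing the number of points of $\Gamma$ in large disks with the curvature of the weight. For $r>1$ no such count can give the answer: in Section \ref{periodic} we exhibit periodic sequences whose critical density jumps when the points are moved by an arbitrarily small amount. The goal of this article is to find the correct density in every rank, and to explain its geometric meaning.

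Let $X$ be a finite open Riemann surface, i.e., one with finite genus and finitely many ends $e$, each a border curve or a puncture. Near a border curve we take $\omega$ to be the Poincar\'e metric $\omega_P$ of curvature $-4$, and we set $\tau_e=2$. Near a puncture we take $\omega$ to be either the cylindrical metric $\frac{\ii dz\wedge d\bar z}{2|z|^2}$ or the Euclidean metric $\frac{\ii dz\wedge d\bar z}{2|z|^4}$, and we set $\tau_e=0$. We write the curvature of $h$ as $\Theta_h\,\omega$, where $\Theta_h$ is a self-adjoint endomorphism, normalized so that $\Theta_h\,\omega=\ii\di\dbar\vp$ when $h=e^{-\vp}$. When the metric on a bundle $V$ is understood we write $\Theta_V$.

Given $R>1$ and a point $z$ close enough to an end, a geodesic disk of radius $R$ in the unit disk $\D$ or the plane $\C$ maps to $X$ by a holomorphic local isometry taking its center to $z$. We denote this disk by $D_R(z)$, and pull everything back to it. For a measure $\nu$ and a discrete set $\Gamma'$, put
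\[
I_{z,R}(\nu):=2\int_1^R\frac{\nu(D_t(z))}{{\rm length}(\di D_t(z))}\,dt \quad\text{and}\quad N_{z,R}(\Gamma'):=2\pi\, I_{z,R}\Big(\sum_{\gamma\in\Gamma'}\delta_\gamma\Big).
\]
The mass of the weight is $A_{z,R}:=I_{z,R}\big((\tfrac1r\tr\Theta_E-\tau_e)\omega\big)$. If $V$ is $E$ or $E^*$, the {\it characteristic} of a holomorphic line subbundle $L\subset V$, defined near $\overline{D_R(z)}$, is
\[
T_{z,R}(L):=I_{z,R}\big((\tfrac1r\tr\Theta_V-\Theta_L)\,\omega\big).
\]
We define the upper and lower densities of $S$ at the end $e$ by
\begin{align*}
D^+_e(S)&:=\limsup_{R\to\infty}\ \limsup_{z\to e}\ \sup_{L\subset E^*}\ \frac{N_{z,R}(\{\gamma\ ;\ L_\gamma\subset S_\gamma\})-T_{z,R}(L)}{A_{z,R}},\\
D^-_e(S)&:=\liminf_{R\to\infty}\ \liminf_{z\to e}\ \inf_{L\subset E}\ \frac{N_{z,R}(\{\gamma\ ;\ S_\gamma|_{L_\gamma}\neq0\})+T_{z,R}(L)}{A_{z,R}}.
\end{align*}
Our first result is the following theorem.

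\begin{thm}\label{main}
Let $X$ be a finite open Riemann surface, and suppose there are positive constants $m$ and $M$ such that $\tau_e+m\le\Theta_h\le M$ near each end $e$. Let $S$ be a tangential sequence.
\begin{enumerate}
\item[(i)] $S$ is interpolating for every shift of $h$ if and only if $S$ is uniformly separated and $D_e^+(S)<1$ at every end.
\item[(ii)] If $S$ is uniformly separated, then $S$ is sampling for every shift of $h$ if and only if $D^-_e(S)>1$ at every end.
\item[(iii)] The conditions in {\rm (i)} and {\rm (ii)} remain necessary when interpolation or sampling is assumed only for $h$ itself, except that at cylindrical punctures one must allow equality.
\end{enumerate}
\end{thm}

\noindent Some of the terms in the statement need to be explained.

\begin{enumerate}
\item[(a)] $S$ is {\it uniformly separated} if there are $\delta,c>0$ such that $|\sum v_j|\ge c\sum|v_j|$ whenever $v_j\in S_{\gamma_j}$ and the $\gamma_j$ are distinct points of $\Gamma$ in a disk of radius $\delta$. The vectors are added after parallel transport to the center of the disk. Thus points may be close together provided their directions are independent.
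\item[(b)] A {\it shift} of $h$ is a metric $he^{-\psi}$, where $\psi$ is smooth, equals a real multiple of $\log|z|^2$ near each cylindrical puncture, and vanishes near the other ends. Shifts do not change the densities. If there are no cylindrical punctures they do not change the spaces either, and (i) and (ii) are then statements about $h$ alone.
\item[(c)] If $h$ is a scalar weight on $X\times\C^r$, then $L$ is a holomorphic curve in $\p_{r-1}$ and $T_{z,R}(L)$ is its Ahlfors--Shimizu characteristic. So interpolation is obstructed by curves of low characteristic that pass through many of the prescribed directions.
\item[(d)] If $r=1$ then $T_{z,R}=0$, and one obtains the usual densities. The spaces of \cite{V2} are defined with $\omega_P$ near the punctures. As is shown there, they are the spaces considered here once $2\log\log|z|^{-2}$ is added to the weight.
\end{enumerate}

Theorem \ref{main} is deduced from a converse to the basic $L^2$ estimates. We say that a Hermitian bundle $V$ is {\it bounded} if $\Theta_V$ is bounded, and that two metrics are {\it equivalent} if each is at most a constant multiple of the other. For a line subbundle $L\subset V$ defined near $\overline{D_R(z)}$, let $\deg_{z,R}L:=I_{z,R}(\Theta_L\,\omega)$. The {\it slopes} of $V$ at the end $e$ are
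\begin{equation}\label{slopes}
\mu^+_e(V):=\limsup_{R\to\infty}\ \limsup_{z\to e}\ \sup_{L\subset V}\frac{\deg_{z,R}L}{I_{z,R}(\omega)}\quad\text{and}\quad \mu_e^-(V):=-\mu_e^+(V^*).
\end{equation}

\begin{thm}\label{converse}
For a bounded bundle $(E,h)$ on a finite open Riemann surface, the following are equivalent.
\begin{enumerate}
\item[(i)] For every shift of $h$, the equation $\dbar u=\alpha$ has an $L^2$ solution whenever $\alpha$ is an $E$-valued $(0,1)$-form in $L^2$.
\item[(ii)] $\mu_e^-(E)>\tau_e$ at every end.
\item[(iii)] There are $\ve>0$ and a metric $H$ equivalent to $h$ such that $\Theta_H\ge\tau_e+\ve$ near every end.
\end{enumerate}
\end{thm}

No sign is imposed on $\Theta_h$. The implication (iii)$\Rightarrow$(i) is the theorem of H\"ormander, as improved by Donnelly--Fefferman \cite{DF} and Ohsawa. Theorem \ref{converse} says that its hypothesis is also necessary.

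The slopes make sense on surfaces of any topological type. Suppose $\omega$ is complete with constant curvature $-4$ or $0$, let $Y=\D$ or $\C$ be the universal cover of $X$, and set $\tau=2$ or $0$ accordingly. Define $\mu^\pm(V)$ by \eqref{slopes}, with $\sup_{z\in X}$ in place of $\limsup_{z\to e}$. Call a filtration $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_k=V$ by bounded holomorphic subbundles {\it ordered} if each of the intervals
\[
J_i:=[\,\mu^-(V_i/V_{i-1}),\ \mu^+(V_i/V_{i-1})\,]
\]
lies strictly to the right of the next one.

\begin{thm}\label{hn}
Let $X$ be any Riemann surface with a complete metric of constant curvature $-4$ or $0$, and let $(V,h)$ be a bounded bundle on $X$.
\begin{enumerate}
\item[(i)] For every $\ve>0$ there is a metric $H$ equivalent to $h$ such that
\[
\mu^-(V)-\ve\le\Theta_H\le\mu^+(V)+\ve .
\]
Conversely, if $a\le\Theta_H\le b$ for an equivalent metric, then $a\le\mu^-(V)$ and $\mu^+(V)\le b$.
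\item[(ii)] $V$ has an ordered filtration that refines all the others. Its pullback to $Y$ splits holomorphically, with bounded projections.
\item[(iii)] The operator $\dbar$ on $L^2(Y,V)$ has closed range if and only if $\tau$ lies in none of the intervals $J_i$ of this filtration.
\end{enumerate}
\end{thm}

Taken together, the three parts say that on the disk or the plane, $\dbar$ has closed range exactly when $V$ is, for some equivalent metric, an orthogonal holomorphic sum $V_+\oplus V_-$ with $\Theta\ge\tau+\ve$ on $V_+$ and $\Theta\le\tau-\ve$ on $V_-$.

In rank one, the density theorems for the plane and the disk are due to Seip and Wallst\'en \cite{S1,SW,S2}, following Beurling. General weights were treated by Berndtsson and Ortega Cerd\`a \cite{BO} and by Ortega Cerd\`a and Seip \cite{OS}. Finite surfaces were treated by Schuster and Varolin \cite{SV}, Ortega Cerd\`a \cite{O} and Varolin \cite{V1,V2}. We use several ideas from this work: the reduction to the ends, the cylindrical geometry of a puncture, and the principle that a perturbation turns a density inequality into a strict one. Shifts are used to restore a strict inequality on the cylinder, for scalar sampling, by Belov and Mironov \cite{BM}. In higher rank, Gr\"ochenig and Lyubarskii \cite{GL} solved a particular vector-valued problem on lattices. We know of no earlier characterization for general tangential sequences, even for the standard weights in $\C$ or $\D$.

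The converses to H\"ormander's theorem in \cite{HI,DNWZ} are of a different kind from Theorem \ref{converse}. They assume estimates for all auxiliary plurisubharmonic weights, either with the optimal constant or for all tensor powers. Closed range for the unweighted scalar operator on planar domains is characterized in \cite{GLR}.

For compact $X$, the filtration in Theorem \ref{hn} is that of Harder and Narasimhan \cite{HN}, and part (i) is a known consequence of the Narasimhan--Seshadri theorem \cite{NS,D1}; compare \cite{U,CF}. The noncompact versions of that theorem in \cite{Si,NR,Mo} require integrability or decay of the curvature, which the bundles arising in interpolation do not have. The form of (ii) and (iii) is modeled on the spectral theorem of Sacker and Sell \cite{SS} for linear differential equations.

The main difficulty in higher rank is the construction of the metric. In \cite{BO,V2} one averages the weight over large disks, which averages its curvature. The curvature of a matrix weight is nonlinear, so this device is not available. We show instead that a bound on the slope produces finitely many bounded holomorphic sections that generate the dual bundle uniformly over $Y$. These sections give a metric with a one-sided curvature bound, which need not descend to $X$. We then use that metric as a barrier for the perturbed Hermitian--Einstein equation of Uhlenbeck and Yau \cite{UY}, whose solution plays the part of the averaged weight. On compact manifolds, the relation between this equation and Harder--Narasimhan slopes was studied by Li, Zhang and Zhang \cite{LZZ}.

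\begin{s-rmk}
Equality does occur in Theorem \ref{main}(iii), already in rank one \cite{BL}. For a single metric and a cylindrical puncture, we do not decide which sequences of density exactly $1$ are interpolating.
\red
\end{s-rmk}

Section \ref{background} collects the background. In Section \ref{model} we prove Theorem \ref{converse}, in a dual form, for the disk and the plane. Theorem \ref{hn} is proved in Section \ref{hn-section}, and Theorems \ref{main} and \ref{converse} in Section \ref{finite}. The last section contains the periodic example.

\section{Background}\label{background}

We write $\Delta:=\ii\di\dbar$. A $1$-form $\alpha$ of pure type is normed by $|\alpha|^2\omega=|\ii\alpha\wedge\bar\alpha|$. All metrics are smooth, and subbundles, quotients and duals carry the induced metrics.

\subsection{Hermitian bundles}
In a holomorphic frame, $\Theta_h\,\omega=\ii\,\dbar(h^{-1}\di h)$. If $\xi\not\equiv0$ is a holomorphic section, then
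\begin{equation}\label{pl}
\Delta\log|\xi|^2\ge-\frac{\langle\Theta_h\xi,\xi\rangle}{|\xi|^2}\,\omega .
\end{equation}
Equality holds at any point where $\xi\ne0$ and the Chern derivative of $\xi$ vanishes. If $\xi$ generates a line subbundle $L$, then $\Theta_L\,\omega=-\Delta\log|\xi|^2$.

Let $P\subset V$ be a holomorphic subbundle, and let $j:V/P\to V$ be the orthogonal lift. The form $\dbar j$ takes values in ${\rm Hom}(V/P,P)$, and up to sign it is the adjoint of the second fundamental form. Suppose $V$ is bounded. By the Gauss--Codazzi equations, $P$ is bounded if and only if $\dbar j$ is bounded, and in that case $V/P$ is bounded.

\subsection{The Poisson--Jensen formula and slopes}
Throughout, $Y$ denotes $\D$ or $\C$, with coordinate $\zeta$. We set
\[
\rho=1-|\zeta|^2,\quad q=-\tfrac12\log\rho,\quad\tau=2\quad\text{on }\D;\qquad\quad \rho=1,\quad q=\tfrac12|\zeta|^2,\quad \tau=0\quad\text{on }\C.
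\]
Then $\omega=\rho^{-2}dA$, where $dA$ is Lebesgue measure, and $\Delta q=\omega$. Let $q_t$ be the value of $q$ at distance $t$ from the origin, so that $q_t=\log\cosh t$ or $t^2/2$. Let $m_{z,t}$ denote the mean over $\di D_t(z)$. The Poisson--Jensen formula gives
\begin{equation}\label{pj}
m_{z,R}(u)-m_{z,1}(u)=I_{z,R}(\Delta u).
\end{equation}
It also shows that if $\Delta u\ge c\,\omega$ on $D_R(z)$, with $c\in\R$, then $u(z)\le m_{z,R}(u)-c\,q_R$. In particular $I_{z,R}(\omega)=q_R-q_1$, and if $\xi$ generates $L$ then
\begin{equation}\label{degree}
\deg_{z,R}L=m_{z,1}(\log|\xi|^2)-m_{z,R}(\log|\xi|^2).
\end{equation}
By \eqref{degree}, equivalent metrics have the same slopes. By \eqref{pl}, $\Theta_h\le b$ implies $\mu^+\le b$. Together with duality, these two facts prove the converse assertion in Theorem \ref{hn}(i). Note also that multiplying $h$ by $e^{bq}$ lowers the curvature and both slopes by $b$.

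\begin{lem}\label{jensen-lem}
Let $V$ be bounded, with $\mu^+(V)<b$. Then for all large $R$, all $z$, and all sections $\xi$ holomorphic near $\overline{D_R(z)}$,
\begin{equation}\label{J}
\log|\xi(z)|^2\le m_{z,R}(\log|\xi|^2)+b\,q_R-3 .
\end{equation}
If instead $\mu_e^+(V)<b$, then for each large $R$ the same holds for all $z$ near $e$.
\end{lem}

\begin{proof}
Assume $\xi\not\equiv0$, and write $\xi=f\xi_0$, where $f$ is a holomorphic function and $\xi_0$ generates a line subbundle $L$. Since $\log|f|$ is subharmonic, $m_{z,1}(\log|\xi|^2)\le m_{z,R}(\log|\xi|^2)+\deg_{z,R}L$. If $\Theta_V\le M$, then \eqref{pl} gives $\log|\xi(z)|^2\le m_{z,1}(\log|\xi|^2)+Mq_1$. The lemma follows because $q_R\to\infty$.
\end{proof}

\subsection{Frames for bounded bundles}
We use the Wiener--Masani factorization \cite{WM} in the following form (see also \cite{D2}). A smooth positive definite matrix function on a circle equals $\Phi^*\Phi$, where $\Phi$ is holomorphic in the disk, and continuous and invertible on its closure.

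\begin{lem}\label{frames}
Suppose $-M\le\Theta_h\le M$ near $\overline{D_R(0)}\subset Y$. Then there is a holomorphic frame on $D_R(0)$ in which the matrix of $h$ satisfies
\[
e^{-M(q_R-q)}\le h\le e^{M(q_R-q)} .
\]
On $D_{R/2}(0)$, the derivatives $h_\zeta$ and $h_{\zeta\bar\zeta}$ are bounded in terms of $M$, $R$ and the rank.
\end{lem}

\begin{proof}
The factorization provides a frame that is orthonormal on the boundary. For a constant vector $v$, the function $\log|v|_h^2+Mq$ is subharmonic by \eqref{pl}. This gives the upper bound, and the same argument in the dual bundle gives the lower bound. Next,
\[
h_{\zeta\bar\zeta}=h_\zeta^*h^{-1}h_\zeta+h\,(h^{-1}h_\zeta)_{\bar\zeta},
\]
and the last term is bounded. Integrating the trace against a cutoff function, we obtain local $L^2$ bounds for $h^{-1}h_\zeta$. The $\bar\zeta$-derivative of this matrix is bounded, so the Cauchy--Pompeiu formula bounds the matrix pointwise. The displayed identity then bounds $h_{\zeta\bar\zeta}$.
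\end{proof}

\subsection{The Donnelly--Fefferman--Ohsawa estimate}
We give $\dbar$ its maximal domain in $L^2$. Our metrics $\omega$ are complete, so {\it test sections}, i.e., smooth sections with compact support, are dense in the graph norm. We call $V$ {\it coercive} if $\|\xi\|\le C\|\dbar\xi\|$ for all test sections, and hence on the whole domain.

Let $V^\dagger:=V^*\otimes K$, where $K$ is the canonical bundle. Up to sign, $\dbar$ on $V^\dagger$ is the transpose of $\dbar$ on $V$. Hence one has closed range if and only if the other does, and $\dbar$ is surjective on $V$ if and only if $V^\dagger$ is coercive. Since $\Theta_K=2\tau$ on $Y$, we have
\begin{equation}\label{dagger}
\mu^+(V^\dagger)=2\tau-\mu^-(V),
\end{equation}
and likewise at each end of a finite surface.

We recall the estimate of Donnelly--Fefferman and Ohsawa, with its short proof.

\begin{lem}\label{dfo}
For a smooth real function $\eta$, a number $\nu>0$ and a test section $\xi$,
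\[
(1+\nu^{-1})\|\dbar\xi\|^2\ge\int|\xi|^2\big(2\Delta\eta-(1+\nu)\ii\di\eta\wedge\dbar\eta\big)-\int\langle\Theta_h\xi,\xi\rangle\,\omega .
\]
\end{lem}

\begin{proof}
Let $\nabla'$ be the $(1,0)$ part of the Chern connection. Integration by parts gives
\[
2\int|\xi|^2\Delta\eta\le2\|\xi\,\di\eta\|\big(\|\nabla'\xi\|+\|\dbar\xi\|\big)\le(1+\nu)\|\xi\,\di\eta\|^2+\|\nabla'\xi\|^2+\nu^{-1}\|\dbar\xi\|^2 .
\]
Now use the Bochner--Kodaira identity $\|\nabla'\xi\|^2=\|\dbar\xi\|^2+\int\langle\Theta_h\xi,\xi\rangle\,\omega$.
\end{proof}

We shall apply the lemma with functions satisfying
\begin{equation}\label{eta}
\Delta\eta=\tau\omega\ge\ii\di\eta\wedge\dbar\eta ,
\end{equation}
for which the form in parentheses is at least $(1-\nu)\tau\omega$. On a flat surface we take $\eta=0$. On $\D$ we take $\eta=2q$, and on the punctured disk $\eta=-\log\log|z|^{-2}$. On an annulus, viewed as a quotient of the strip $|{\rm Im}\,w|<\pi/2$, we take $\eta=-\log\cos{\rm Im}\,w$.

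\subsection{The perturbed Hermitian--Einstein equation}
The following is a special case of the solution of the Dirichlet problem in \cite{ZZZ}, which extends Donaldson's result \cite{D2} for $\delta=0$.

\begin{d-thm}\label{dirichlet}
Let $(V,h)$ be a Hermitian holomorphic bundle near $\overline{D_R(0)}$, and let $\delta>0$. Then there is a metric $H$ on $\overline{D_R(0)}$, equal to $h$ on the boundary, such that
\begin{equation}\label{uy}
\Theta_H=\delta\log(H^{-1}h).
\end{equation}
\end{d-thm}

\section{The disk and the plane}\label{model}

The aim of this section is the following result.

\begin{d-thm}\label{model-thm}
For a bounded bundle $V$ on $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is coercive.
\item[(ii)] $\mu^+(V)<\tau$.
\item[(iii)] Some equivalent metric $H$ satisfies $\Theta_H\le\tau-\ve$, with $\ve>0$.
\end{enumerate}
\end{d-thm}

Lemma \ref{dfo}, with \eqref{eta} and $\nu$ small, shows that (iii) implies (i). Proposition \ref{embedding} and Lemma \ref{jensen-lem} will show that (ii) implies (iii), and Proposition \ref{necessity} that (i) implies (ii).

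\subsection{Sufficiency}

\subsubsection{Bounded solutions of the $\dbar$-equation}

\begin{lem}\label{sup}
Let $-M\le\Theta_V\le M$ on $Y$. Suppose there is an $R$ such that
\begin{equation}\label{half}
|\xi(z)|\le\tfrac12\,m_{z,R}(|\xi|)
\end{equation}
for all $z\in Y$ and all sections $\xi$ holomorphic near $\overline{D_R(z)}$. Then for every bounded $V^*$-valued $(0,1)$-form $\alpha$, the equation $\dbar u=\alpha$ has a solution with $\|u\|_\infty\le C\|\alpha\|_\infty$. The constant depends only on $M$, $R$ and the rank.
\end{lem}

\begin{proof}
Let $\xi$ be a test section of $V$, and put
\[
k(x):=\int_{D_{2R+1}(x)}\frac{|\dbar\xi|(y)}{{\rm dist}(x,y)}\,\omega(y).
\]
Fix $z$. In the frame of Lemma \ref{frames} on $D_{R+1}(z)$, the Cauchy transform gives a solution of $\dbar w=\dbar\xi$ with $|w|\le Ck$ on $\overline{D_R(z)}$. Applying \eqref{half} to $\xi-w$, we find that
\[
|\xi(z)|\le\tfrac12\,m_{z,R}(|\xi|)+Ck(z)+C\,m_{z,R}(k).
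\]
Integrate this against $\rho\,\omega$. The circular mean is a symmetric operator with respect to $\omega$, and $m_{z,R}(\rho)\le\rho(z)$ because $\rho$ is superharmonic. So the first term on the right can be absorbed into the left. Since $\rho$ varies by a bounded factor on disks of radius $2R+1$, we also have $\int k\rho\,\omega\le C\int|\dbar\xi|\rho\,\omega$. In terms of $dA$, the result is
\[
\int_Y|\xi|\,\rho^{-1}dA\le C\int_Y|\xi_{\bar\zeta}|\,dA .
\]
Write $\alpha=g\,d\bar\zeta$, so that $\rho|g|\le\|\alpha\|_\infty$. The functional $\xi_{\bar\zeta}\mapsto-\int g(\xi)\,dA$ is therefore well defined on a subspace of $L^1(dA)$, with norm at most $C\|\alpha\|_\infty$. By the Hahn--Banach theorem it is represented by a bounded section $u$ of $V^*$, and $\dbar u=\alpha$.
\end{proof}

By the concavity of the logarithm, \eqref{J} with $b=0$ implies \eqref{half}. It still does so if the constant $3$ is replaced by $2$.

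\subsubsection{Construction of a metric}

\begin{prop}\label{embedding}
Let $(V,h)$ be a bounded bundle on $Y$. Suppose that \eqref{J} holds for one radius $R$ and all $z\in Y$. Then some equivalent metric $H$ satisfies $\Theta_H\le b$.
\end{prop}

\begin{proof}
Replacing $h$ by $he^{bq}$, we may assume $b=0$. Choose a large number $\ell$ and a smooth radial form $\theta$, compactly supported in $D_\ell(0)$, with
\[
\int\theta=2\pi\quad\text{and}\quad 0\le\theta\le\omega/q_R .
\]
Let $\lambda_0$ be the radial solution of $\Delta\lambda_0=2\pi\delta_0-\theta$ that vanishes outside $D_\ell(0)$. It increases with the radius, so $\lambda_0\le0$.

Let $\Sigma\subset Y$ be any set whose points are more than $2\ell$ apart. Let $\lambda$ be the sum of the copies of $\lambda_0$ centered at the points of $\Sigma$, and let $F\in\co(Y)$ have divisor $\Sigma$. Then $\psi:=\lambda-\log|F|^2$ is smooth, and $-\omega/q_R\le\Delta\psi\le0$. Hence $he^\psi$ satisfies \eqref{J} with $2$ in place of $3$, and Lemma \ref{sup} applies to it with a constant independent of $\Sigma$.

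Take unit vectors $v_\sigma\in V^*_\sigma$ for $\sigma\in\Sigma$. By Lemma \ref{frames} there is a smooth section $g$ of $V^*$, holomorphic on each $D_{1/2}(\sigma)$, with $g(\sigma)=v_\sigma$ and $|g|+|\dbar g|\le C$. In the metric dual to $he^\psi$, the form $\dbar g/F$ has pointwise norm $|\dbar g|\,e^{-\lambda/2}\le C$. So there is a solution of $\dbar u=\dbar g/F$ with $|Fu|\le Ce^{\lambda/2}\le C$. The section $s:=g-Fu$ is holomorphic, and it satisfies $s(\sigma)=v_\sigma$ and $|s|\le C$.

Doing this once for each member of an orthonormal basis, we obtain bounded holomorphic sections of $V^*$ that form an orthonormal basis at every point of $\Sigma$. By Lemma \ref{frames} and the Cauchy estimates, they are uniformly independent on the disks $D_\delta(\sigma)$, for some $\delta>0$ that does not depend on $\Sigma$.

A maximal $\delta$-separated subset of $Y$ is a finite union of such sets $\Sigma$. Collecting the corresponding sections, we get $s_1,\dots,s_n\in\co(Y,V^*)$ such that
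\[
|v|_H^2:=\sum_{j=1}^n|s_j(v)|^2\asymp|v|_h^2 .
\]
With this metric $V$ is a holomorphic subbundle of the flat bundle $Y\times\C^n$, so $\Theta_H\le0$.
\end{proof}

\subsection{Necessity}
We state the result locally, so that it can be used in the ends of a finite surface.

\begin{prop}\label{necessity}
Given $M$ and $C_0$, there are $\ve>0$ and $R_0$ with the following property. Suppose that $R\ge R_0$, that $-M\le\Theta_V\le M$ near $\overline{D_R(z)}\subset Y$, and that $\|\xi\|\le C_0\|\dbar\xi\|$ for all test sections supported in $D_R(z)$. Then every line subbundle $L\subset V$ satisfies
\[
\deg_{z,R}L\le(\tau-\ve/2)\,I_{z,R}(\omega).
\]
\end{prop}

\begin{proof}
We may take $z=0$. We first show that for small $\ve\in(0,1)$, the hypothesis also holds for the metric $h_\ve:=he^{-\ve q}$, with a constant depending only on $C_0$.

On $\D$ the form $\dbar q$ is bounded, so it is enough to apply the hypothesis to $e^{-\ve q/2}\xi$. On $\C$, fix a smooth real function $\chi$ supported in the unit disk with $\int\chi^2dA=1$, and put $\chi_c(\zeta):=\sqrt\ve\,\chi(\sqrt\ve(\zeta-c))$. Since $q(\zeta)-q(\zeta-c)$ is harmonic, there is an entire function $g_c$ with $|g_c|^2=e^{-\ve q(\zeta)+\ve q(\zeta-c)}$. On the support of $\chi_c$ we have $e^{-\ve q}\le|g_c|^2\le2e^{-\ve q}$. The hypothesis applied to $g_c\chi_c\xi$ yields
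\[
\|\chi_c\xi\|^2_{h_\ve}\le4C_0^2\big(\|\chi_c\dbar\xi\|_{h_\ve}^2+\|\xi\,\dbar\chi_c\|^2_{h_\ve}\big).
\]
Integration in $c$ gives $\|\xi\|_{h_\ve}^2\le4C_0^2(\|\dbar\xi\|_{h_\ve}^2+C\ve\|\xi\|_{h_\ve}^2)$, which proves the claim.

Now let $\xi$ generate $L$. After multiplying by a zero-free holomorphic function, we may assume $|\xi|_{h_\ve}=1$ on $\di D_R(0)$. By \eqref{pl} and the maximum principle,
\begin{equation}\label{collar}
\log|\xi|^2_{h_\ve}\le(M+1)(q_R-q).
\end{equation}
Consider the collar $D_R(0)-D_{R-1}(0)$. On $\D$, the right side of \eqref{collar} is bounded there, and the area of the collar is $O(e^{2q_R})$. On $\C$, both quantities are $O(R)$. Cutting $\xi$ off in the collar and using the claim, we find in both cases that
\[
\log\int_{D_2(0)}|\xi|^2_{h_\ve}\,\omega\le\tau q_R+o(q_R),
\]
where the error depends only on $M$ and $C_0$. The function $|\xi|_{h_\ve}^2e^{(M+1)q}$ is subharmonic, so the same bound holds for $\log|\xi|^2_{h_\ve}$ on $\di D_1(0)$. By \eqref{degree}, the degree of $L$ in the metric $h_\ve$ is at most $\tau q_R+o(q_R)$. That degree equals $\deg_{0,R}L+\ve I_{0,R}(\omega)$, and the proposition follows.
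\end{proof}

The proof of Theorem \ref{model-thm} is complete.

\section{Harder--Narasimhan theory}\label{hn-section}

In this section we prove Theorem \ref{hn}. We pull $V$ back to $Y$, which does not change its slopes.

\subsection{Averaging a metric}
For a line bundle, the solution of \eqref{uy} is the average of the weight by the resolvent of the Laplacian. In higher rank the equation is nonlinear, but it obeys a comparison principle.

\begin{lem}\label{comparison}
Let $H$ solve \eqref{uy}, and let $H'$ be a metric with $\Theta_{H'}\le\delta\log(H'^{-1}h)+\delta c$ for some $c\in\R$. Assume either that the two metrics are defined on a closed disk and $H'\le e^cH$ on its boundary, or that they are defined on $Y$ and are equivalent. Then $H'\le e^cH$ everywhere.
\end{lem}

\begin{proof}
Let $u(x):=\max_{v\in V_x-\{0\}}\log(|v|^2_{H'}/|v|_H^2)$. Fix $x$, and let $v$ be a maximizing vector with $|v|_H=1$. At $x$ the metric $H'':=e^{-u}H'$ satisfies $H''\le H$, with equality on $v$. In matrix notation it follows that $H''v=Hv=:w$. We have
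\[
\langle\log(H^{-1}h)v,v\rangle_H=\int_0^\infty\Big(\frac1{1+t}-w^*(h+tH)^{-1}w\Big)dt .
\]
The same formula holds for $H''$, and $(h+tH'')^{-1}\ge(h+tH)^{-1}$. Therefore
\[
\langle\log(H^{-1}h)v,v\rangle_H\ge\langle\log(H''^{-1}h)v,v\rangle_{H''}=u(x)+\frac{\langle\log(H'^{-1}h)v,v\rangle_{H'}}{|v|^2_{H'}} .
\]
Extend $v$ to a local holomorphic section $\xi$ whose Chern derivative for $H$ vanishes at $x$. The function $\tilde u:=\log(|\xi|_{H'}^2/|\xi|^2_H)$ is at most $u$, and equals $u$ at $x$. By \eqref{pl} and the last inequality,
\[
\Delta\tilde u\ge\delta(u(x)-c)\,\omega\quad\text{at }x.
\]
On a disk, this shows that $u\le c$ at any interior maximum. On $Y$, apply it at a maximum point of $u-\ve q$. We get $u\le c+\ve/\delta+\ve q$ everywhere, and we let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hn}{\rm (i)}]
Let $-M\le\Theta_h\le M$, and fix $\delta>0$. Observe that if $H$ solves \eqref{uy}, then its dual solves the same equation on $V^*$.

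Let $H_n$ be the solution on $D_n(0)$ given by Theorem \ref{dirichlet}. Lemma \ref{comparison} with $H'=h$, applied to $V$ and to $V^*$, gives
\[
e^{-M/\delta}h\le H_n\le e^{M/\delta}h,\quad\text{and hence}\quad -M\le\Theta_{H_n}\le M .
\]
As in the proof of Lemma \ref{frames}, the first derivatives of $H_n$ are then locally uniformly bounded. Elliptic regularity applied to \eqref{uy} bounds the higher derivatives. So a subsequence converges to a solution $H$ on $Y$ that is equivalent to $h$. By Lemma \ref{comparison} with $c=0$, there is only one such solution. Thus $H$ is invariant under deck transformations, and descends to $X$.

Let $b>\mu^+(V)$. Lemma \ref{jensen-lem} and Proposition \ref{embedding} provide a metric $H'$ on $Y$ with $\Theta_{H'}\le b$ and $C^{-1}h\le H'\le Ch$, where $C$ does not depend on $\delta$. Lemma \ref{comparison} applies with $c=b/\delta+\log C$, and shows that $h\le C^2e^{b/\delta}H$. Then \eqref{uy} gives
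\[
\Theta_H\le b+2\delta\log C .
\]
The same argument on $V^*$ gives the corresponding lower bound for any $a<\mu^-(V)$. It remains to take $\delta$ small.
\end{proof}

In particular $\mu^-(V)\le\mu^+(V)$ when $V\neq0$. For the zero bundle we set $\mu^+=-\infty$ and $\mu^-=+\infty$.

\subsection{The filtration}

\begin{lem}\label{ext}
If $P$ is a bounded subbundle of a bounded bundle $V$, then
\[
\mu^+(P)\le\mu^+(V)\le\max\big(\mu^+(P),\mu^+(V/P)\big),\qquad \mu^-(V/P)\ge\mu^-(V)\ge\min\big(\mu^-(P),\mu^-(V/P)\big).
\]
\end{lem}

\begin{proof}
The first inequality follows from the definition. For the second, write a test section of $V$ as $\xi=\xi_1+j\xi_2$, with $\xi_1$ in $P$. Then
\[
\dbar\xi=\big(\dbar\xi_1+(\dbar j)\xi_2\big)+j\,\dbar\xi_2
\]
is an orthogonal decomposition. As $\dbar j$ is bounded, $V$ is coercive whenever $P$ and $V/P$ are. Apply this to the metrics $he^{bq}$, $b\in\R$, and use Theorem \ref{model-thm}. The inequalities for $\mu^-$ follow by duality.
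\end{proof}

\begin{lem}\label{hom}
Let $P$ and $Q$ be bounded bundles on $Y$ with $\mu^-(P)>\mu^+(Q)$. Then every bounded holomorphic map $P\to Q$ vanishes, and every bounded $(0,1)$-form with values in ${\rm Hom}(Q,P)$ equals $\dbar u$ for some bounded $u$.
\end{lem}

\begin{proof}
By Theorem \ref{hn}(i), applied to $P$ and to $Q$, the bundle ${\rm Hom}(P,Q)$ has an equivalent metric with curvature at most $-\ve<0$. If $\phi$ is a bounded holomorphic section, then $\log|\phi|^2-\ve q$ is subharmonic and tends to $-\infty$ at the end of $Y$. Hence $\phi=0$. Moreover $\mu^+({\rm Hom}(P,Q))<0$, so the second assertion follows from Lemmas \ref{jensen-lem} and \ref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hn}{\rm (ii)}]
Say that a bounded subbundle $P\subset V$ over $Y$ {\it cuts $V$ at} $\beta\in\R$ if
\[
\mu^-(P)>\beta>\mu^+(V/P).
\]
Suppose $P$ cuts at $\beta$ and $P'$ cuts at $\beta'\ge\beta$. By Lemma \ref{hom} the map $P'\to V/P$ vanishes, so $P'\subset P$. The subbundles that cut $V$ therefore form a chain $0=V_0\subsetneq\dots\subsetneq V_k=V$. Deck transformations preserve the chain, so it descends to $X$. It is ordered, since Lemma \ref{ext} gives
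\[
\mu^+(V_{i+1}/V_i)\le\mu^+(V/V_i)<\mu^-(V_i)\le\mu^-(V_i/V_{i-1}).
\]
On the other hand, for any ordered filtration, Lemma \ref{ext} and induction show that
\begin{equation}\label{endpoints}
\mu^-(V_i)=\min J_i\quad\text{and}\quad\mu^+(V/V_i)=\max J_{i+1}.
\end{equation}
So each of its members cuts $V$, and belongs to the chain.

Finally, let $P$ cut $V$. By Lemma \ref{hom} there is a bounded section $u$ of ${\rm Hom}(V/P,P)$ over $Y$ with $\dbar u=\dbar j$. Then $j-u$ is a bounded holomorphic splitting of $V\to V/P$. Induction on $k$ splits the whole filtration.
\end{proof}

\subsection{Closed range}

By \eqref{endpoints}, $\tau$ lies in none of the $J_i$ if and only if some $P$ cuts $V$ at $\tau$. Suppose there is such a $P$. Then $V\cong P\oplus V/P$ over $Y$, with equivalent metrics. By Theorem \ref{model-thm} and \eqref{dagger}, $\dbar$ is surjective on the first summand and bounded below on the second, so its range is closed. The next proposition therefore finishes the proof of Theorem \ref{hn}.

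\begin{prop}
If $\dbar$ has closed range on $L^2(Y,V)$, then the $L^2$ holomorphic sections of $V$ generate a bounded subbundle that cuts $V$ at $\tau$.
\end{prop}

\begin{proof}
Let $\sh$ and $\sh^\dagger$ be the spaces of $L^2$ holomorphic sections of $V$ and $V^\dagger$. Since the range of $\dbar$ is closed, it is the annihilator of $\sh^\dagger$. Let $P_x\subset V_x$ and $Q_x\subset V_x^\dagger$ be the spaces of values of $\sh$ and $\sh^\dagger$ at $x$.

\smallskip
\noindent{\it Step 1: $P_x$ and $Q_x$ annihilate each other.} The pairing of $s\in\sh$ with $t\in\sh^\dagger$ is a holomorphic form $f\,d\zeta$, and the Cauchy--Schwarz inequality gives $\int|f|\rho^{-1}dA<\infty$. The means of $|f|$ over circles about the origin increase with the radius, and $\int\rho^{-1}dA=\infty$. Hence $f=0$.

\smallskip
\noindent{\it Step 2: if a unit vector $v\in V_x$ annihilates $Q_x$, then $v=s(x)$ for some $s\in\sh$ with $\|s\|\le C$, where $C$ is independent of $x$.} Move $x$ to the origin by an isometry. Extend $v$ to a section $\tilde v$ that is constant in the frame of Lemma \ref{frames} on $D_2(0)$. Let $\chi$ be a fixed cutoff function, supported in $D_1(0)$ and equal to $1$ near $0$. By the residue formula, $\alpha:=\zeta^{-1}\tilde v\,\dbar\chi$ annihilates $\sh^\dagger$. So $\alpha=\dbar u$, with $u\perp\sh$ and $\|u\|\le C$. The section
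\[
s:=\chi\tilde v-\zeta u
\]
is holomorphic, and $s(0)=v$. On $\D$ it is clear that $\|s\|\le C$.

On $\C$ we must also bound $\|\zeta u\|$. Write $u=\dbar^*\beta$ with $\|\beta\|\le C$, and let $g:=\min(|\zeta|,n)$. Then $gu-\dbar^*(g\beta)$ has norm at most $C\|\beta\|$. Since $\dbar^*(g\beta)\perp\sh$, the same bound holds for the projection of $gu$ onto $\sh$. The projection of $gu$ onto $\sh^\perp$ has norm at most $C\|\dbar(gu)\|\le C(\|g\alpha\|+\|u\|)$. Thus $\|gu\|\le C$ uniformly in $n$, as required.

\smallskip
\noindent{\it Step 3: $P$ is a bounded subbundle.} By Steps 1 and 2, $\dim P_x+\dim Q_x$ equals the rank of $V$. Both dimensions are lower semicontinuous, so both are constant. Hence $P$ and $Q$ are holomorphic subbundles, and $Q=(V/P)^\dagger$. The sections of Step 2 satisfy $|\nabla's(x)|\le C$, by Lemma \ref{frames} and the Cauchy estimates. So the second fundamental form of $P$ is bounded.

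\smallskip
\noindent{\it Step 4: $P$ cuts $V$ at $\tau$.} Let $\al$ be a $P$-valued $(0,1)$-form in $L^2$. It annihilates $\sh^\dagger$ pointwise, so $\alpha=\dbar u$ with $u\in L^2(Y,V)$. The image of $u$ in $V/P$ is holomorphic and square integrable. By the argument of Step 1, it is annihilated by $\sh^\dagger$. Since $\sh^\dagger$ generates $(V/P)^\dagger$, this image vanishes. Thus $\dbar$ is surjective on $P$. Exchanging $V$ and $V^\dagger$, we see that $\dbar$ is also surjective on $(V/P)^\dagger$. So $P^\dagger$ and $V/P$ are coercive, and Theorem \ref{model-thm} and \eqref{dagger} give $\mu^-(P)>\tau>\mu^+(V/P)$.
\end{proof}

\section{Interpolation and sampling on a finite Riemann surface}\label{finite}

\subsection{The ends}
Let $(X,\omega)$ be a finite open Riemann surface as in the introduction. Each end $e$ has a neighborhood isometric to a neighborhood of an end of a complete {\it model surface} $X_e$. The model is $\C$ or $\C^*$ for a puncture. For a border curve it is an annulus, a punctured disk or a disk, with its Poincar\'e metric (see \cite[Section 4.1]{V2}). The injectivity radius tends to infinity at $e$ unless $e$ is cylindrical.

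Let $V$ be a bounded bundle on $X$. By Lemma \ref{frames} in the ends, and by compactness elsewhere, all disks of some fixed radius carry {\it uniform frames}. By this we mean a holomorphic coordinate $\zeta$ and a holomorphic frame in which $\omega\asymp dA$ and $h,h^{-1},h_\zeta,h_{\zeta\bar\zeta}$ are bounded, with constants independent of the disk.

Theorem \ref{converse} is the case $V=E^\dagger$ of the following result.

\begin{d-thm}\label{finite-thm}
For a bounded bundle $(V,h)$ on $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is coercive for every shift of $h$.
\item[(ii)] $\mu_e^+(V)<\tau_e$ at every end.
\item[(iii)] There are $\ve>0$ and an equivalent metric $H$ such that $\Theta_H\le\tau_e-\ve$ near every end.
\end{enumerate}
If $V$ is coercive for $h$ itself, then $\mu_e^+(V)\le\tau_e$ at every end, and the inequality is strict unless $e$ is cylindrical.
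\end{d-thm}

\subsubsection{Proof that {\rm (ii)} implies {\rm (iii)}}
Fix $e$, and let $\mu_e^+(V)<b<\tau_e$. Trivialize $V$ near $e$. Patching $h$ to the identity matrix with a cutoff function, we obtain a bounded metric $\hat h$ on the trivial bundle over $X_e$ that equals $h$ near $e$. By Lemma \ref{jensen-lem}, there are a radius $R$ and a neighborhood $U$ of $e$ such that $\hat h$ satisfies \eqref{J} at all centers $z\in U$.

Let $\chi:X_e\to[0,1]$ be smooth, equal to $1$ within distance $R$ of $X_e-U$, and equal to $0$ near $e$. Since $X_e$ is open, we can solve $\Delta\psi=B\chi\omega$, where $B>0$ is a constant. The metric $\hat he^\psi$ still satisfies \eqref{J} at centers in $U$, because $\psi$ is subharmonic. If $B$ is large, its curvature is at most $b-3/q_R$ on the disks of radius $R$ about all other centers, so it satisfies \eqref{J} there too.

Proposition \ref{embedding} now shows that $\hat he^\psi$ has slope $\mu^+\le b$. By Theorem \ref{hn}(i), it is equivalent to a metric $H_e$ on $X_e$ with $\Theta_{H_e}\le(b+\tau_e)/2$. Near $e$, the metric $H_ee^{-\psi}$ is equivalent to $h$ and has the same curvature as $H_e$. Patching these metrics to $h$ on a compact set gives (iii).

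\subsubsection{Proof that {\rm (iii)} implies {\rm (i)}}
Condition (iii) is preserved by shifts, so it suffices to treat $h$. Choose a smooth function $\eta$ on $X$ that satisfies \eqref{eta}, with $\tau=\tau_e$, near each end. For small $\nu$ there is a $c>0$ such that
\[
2\Delta\eta-(1+\nu)\ii\di\eta\wedge\dbar\eta-\Theta_H\,\omega\ge2c\,\omega
\]
outside a compact set $X_0$. Since $X$ has infinite area, there is a smooth compactly supported $2$-form $\theta\ge-c\,\omega$ that has integral $0$ and is as large as we like on $X_0$. Solve $\Delta g=\theta$ on a closed surface containing $X$. Then $g$ is bounded. With $He^g$ in place of $H$, the left side above is at least $c\,\omega$ on all of $X$. Lemma \ref{dfo} shows that $V$ is coercive.

\subsubsection{Necessity}
Suppose $V$ is coercive for $h$. If $e$ is not cylindrical, then for fixed $R$ the disks $D_R(z)$ with $z$ near $e$ are embedded in $X$. Proposition \ref{necessity} gives $\mu_e^+(V)<\tau_e$.

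Now let $e$ be cylindrical. Cover a neighborhood of $e$ by a half-plane, via $z=e^{\ii w}$. For a test section $\xi$ on the half-plane and $a\in[0,1]$, define a test section on $X$ by
\[
\xi_a(z):=\sum_{e^{\ii w}=z}e^{\ii aw}\xi(w).
\]
This operation commutes with $\dbar$.

Let $\sigma$ generate a line subbundle $L$ over a disk $D_R(w_0)$ in the half-plane, normalized so that $|\sigma|=1$ on the boundary. Let $w_1$ be a point where $|\sigma|$ attains its maximum over $\di D_1(w_0)$. Let $\chi$ be a cutoff function supported in $D_R(w_0)$ and equal to $1$ on $D_{R-1}(w_0)$, with bounded gradient, and put
\[
\xi(w):=\chi(w)\,\sigma(w)\,\frac{\sin((w-w_1)/2)}{(w-w_1)/2}.
\]
Then $\xi_0(e^{\ii w_1})=\sigma(w_1)$. As in \eqref{collar}, we have $|\dbar\xi_0|\le e^{CR}$, and the support of $\xi_0$ has area $O(R)$. Coercivity gives $\|\xi_0\|\le e^{CR}$, and the Cauchy--Pompeiu formula then gives $|\sigma(w_1)|\le e^{CR}$, with larger constants $C$. By \eqref{degree}, $\deg_{w_0,R}L=O(R)$ from above. Since $q_R=R^2/2$, we conclude that $\mu^+_e(V)\le0$.

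Finally, assume (i). Let $\psi$ be smooth, equal to $\log|z|^2$ near $e$ and to $0$ near the other ends. Write $\|\cdot\|_a$ for the norm defined by $he^{-a\psi}$. Because $\dbar\psi$ is bounded, the infimum of $\|\dbar\xi\|_a/\|\xi\|_a$ over test sections on $X$ is a Lipschitz function of $a$. It is positive by (i), so it has a positive minimum on $[0,1]$. For test sections $\xi$ on a half-plane close enough to $e$, Parseval's identity gives
\[
\int_0^1\|\xi_a\|_a^2\,da=\|\xi\|^2\quad\text{and}\quad\int_0^1\|\dbar\xi_a\|_a^2\,da=\|\dbar\xi\|^2 .
\]
So $\|\xi\|\le C\|\dbar\xi\|$ for these sections, and Proposition \ref{necessity} gives $\mu_e^+(V)<0$. This completes the proof of Theorem \ref{finite-thm}.
\qed

\subsection{Uniform separation}
From now on $(E,h)$ satisfies the hypothesis of Theorem \ref{main}. On a disk of radius $\delta$, parallel transport differs by $O(\delta)$ from the identification of fibers given by a uniform frame. So after decreasing $\delta$, we may use uniform frames in the definition of uniform separation. For the same reason, this notion is unaffected by shifts.

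\begin{prop}\label{sep}
An interpolating sequence is uniformly separated.
\end{prop}

\begin{proof}
By the closed graph theorem, every datum has an extension whose norm is at most a fixed multiple of its own. Take distinct points $\gamma_1,\dots,\gamma_k$ of $\Gamma$ in a disk of radius $\delta$, with $k\le r+1$, and vectors $v_j\in S_{\gamma_j}$. There is an $f$ with $\|f\|\le C$ and $v_j(f(\gamma_j))=|v_j|$ for each $j$. By the Cauchy estimates in a uniform frame,
\[
\sum|v_j|=\sum v_j(f(\gamma_j))\le C\Big|\sum v_j\Big|+C\delta\sum|v_j| .
\]
For small $\delta$ this is the required inequality. It implies that the $S_{\gamma_j}$ are independent. Hence $k=r+1$ cannot occur, and the restriction on $k$ was harmless.
\end{proof}

\subsection{The bundle of a tangential sequence}
Let $S$ be uniformly separated, with a small constant $\delta$. A disk of radius $\delta$ contains at most $r$ points of $\Gamma$. We claim that there are disks $U_j$, with radii between a positive constant and $\delta/4$, such that the concentric disks $\frac12U_j$ cover $\Gamma$ and the disks $2U_j$ are disjoint.

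To see this, put $\ve_k:=100^{-k}\delta/r$, and join two points of $\Gamma$ if their distance is less than $\ve_0$. Each connected component has at most $r$ points. So for each component there is a $k\le r^2$ such that no distance within it lies in $[\ve_{k+1},\ve_k)$. Being at distance less than $\ve_{k+1}$ is then an equivalence relation on the component. Take a disk of radius $2\ve_{k+1}$ about one point of each class.

By uniform separation, after a constant change of frame that is bounded and has bounded inverse, we have a uniform frame $e_1,\dots,e_r$ on $2U_j$ with the following property. Each $S_\gamma$ with $\gamma\in U_j$ is spanned by the dual vectors $e_i^*$, $i\in I_\gamma$, and the index sets $I_\gamma$ are disjoint.

The germs of holomorphic sections $f$ of $E$ with $f(\gamma)|_{S_\gamma}=0$ for all $\gamma$ are the sections of a vector bundle $E_S$. It coincides with $E$ off $\Gamma$. On $2U_j$ it has the frame
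\[
e_i':=(\zeta-\zeta(\gamma))\,e_i\quad\text{if }i\in I_\gamma,\qquad e'_i:=e_i\quad\text{if $i$ lies in no }I_\gamma .
\]
Give $E_S$ a metric $h_S$ that makes this frame orthonormal on $\frac23U_j$ and equals $h$ outside $U:=\bigcup U_j$, patching with uniform cutoff functions. The curvature of a matrix weight involves only the quantities that are bounded in a uniform frame, so $E_S$ is bounded. Off $\Gamma$ we have
\begin{equation}\label{compare}
\big|\log|v|_{h_S}-\log|v|_h\big|\le C+\log^+\frac1{{\rm dist}(\cdot,\Gamma)},\qquad v\ne0,
\end{equation}
and the same holds for the dual metrics.

\begin{prop}\label{reduction}
The map $\sr_S:\sh^2(X,h)\to\ell^2(S,h)$ is bounded. It is surjective, is bounded below, or has closed range, if and only if $\dbar$ on $L^2(X,E_S)$ has the same property.
\end{prop}

\begin{proof}
Let $V$ be $E$ or $E_S$. Let $W(V)$ be the space of sections in the domain of $\dbar$ that are holomorphic on $U$, with the graph norm. Let $Z$ be the space of $(0,1)$-forms in $L^2$ that vanish on $U$; it is the same for both bundles.

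Given a form $\alpha$ in $L^2$, take its Cauchy transform on each $2U_j$, multiply by a cutoff function supported in $2U_j$ and equal to $1$ on $U_j$, and sum. This defines an operator $G$, bounded into the domain of $\dbar$ with the graph norm, such that
\[
\alpha-\dbar G\alpha\in Z\quad\text{and}\quad u-G\dbar u\in W(V)
\]
for all $u$ in that domain. It follows that each of the three properties holds for $\dbar$ on $L^2(X,V)$ if and only if it holds for $\dbar:W(V)\to Z$. In particular, by Theorem \ref{converse}, $\dbar:W(E)\to Z$ is surjective. Its kernel is $\sh^2(X,h)$.

The restriction map $W(E)\to\ell^2(S,h)$ is bounded, by the sub-mean value property. It is also surjective: on each $2U_j$, use a cutoff function times a constant combination of the $e_i$. Its kernel is $W(E_S)$, with an equivalent norm, because
\[
\int_{U_j}\Big|\frac f{\zeta-\zeta(\gamma)}\Big|^2\omega\asymp\int_{U_j}|f|^2\omega
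\]
for holomorphic functions $f$ that vanish at $\gamma\in\frac12U_j$.

We thus have two bounded surjections defined on $W(E)$, and we are comparing the restriction of each to the kernel of the other. Either restriction is surjective exactly when the two kernels span $W(E)$. It has closed range exactly when their sum is closed, and it is bounded below exactly when their sum is closed and direct.
\end{proof}

A shift $\psi$ differs from a constant by a uniformly bounded amount on each $2U_j$. So the proposition also holds, with the same proof, for the metrics $he^{-\psi}$ and $h_Se^{-\psi}$.

\subsection{Conclusion of the proof of Theorem \ref{main}}
It remains to express the slopes of $E_S$ in terms of the densities. We drop the subscripts $z,R$.

The sections of $E_S^*$ are the meromorphic sections of $E^*$ with at most simple poles on $\Gamma$ and with residue in $S_\gamma$ at $\gamma$. So the line subbundles $L\subset E^*$ correspond bijectively to the line subbundles $L'\subset E_S^*$. A generator $\xi$ of $L'$ is a meromorphic section of $L$ without zeros, whose poles are simple and form the set $\Gamma_L:=\{\gamma\ ;\ L_\gamma\subset S_\gamma\}$. Apply \eqref{pj} to $\log|\xi|^2$ in both metrics. The right side of \eqref{compare} has uniformly bounded means over circles of radius at least $1$, so
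\[
\deg L'=\deg L+N(\Gamma_L)+O(1),
\]
uniformly in $z$, $R$ and $L$. By the definitions of $T$ and $A$, this says that
\[
\deg L'+\tau_eI(\omega)=N(\Gamma_L)-T(L)-A+O(1).
\]
Near $e$ we have $mI(\omega)\le A\le MI(\omega)$. Therefore $\tau_e-\mu_e^-(E_S)$ and $D^+_e(S)-1$ have the same sign, and they vanish together.

Similarly, a line subbundle $L\subset E$ corresponds to a line subbundle $L'\subset E_S$. A generator of $L'$ is a section of $L$ with simple zeros exactly on $\Gamma^L:=\{\gamma\ ;\ S_\gamma|_{L_\gamma}\ne0\}$. Hence
\[
\deg L'-\tau_eI(\omega)=A-N(\Gamma^L)-T(L)+O(1),
\]
and $\mu_e^+(E_S)-\tau_e$ has the same sign as $1-D_e^-(S)$.

By Propositions \ref{sep} and \ref{reduction}, $S$ is interpolating if and only if it is uniformly separated and $E_S^\dagger$ is coercive. A uniformly separated $S$ is sampling if and only if $E_S$ is coercive. The same is true for each shift. All three parts of Theorem \ref{main} now follow from Theorem \ref{finite-thm} and \eqref{dagger}.
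\qed

\begin{s-rmk}
Let $X=\D$ or $\C$, and let $S$ be uniformly separated. Proposition \ref{reduction} and Theorem \ref{hn} show that $\sr_S$ has closed range if and only if $\tau$ lies in none of the intervals of $E_S$. Interpolation is the case in which all the intervals lie to the right of $\tau$, and sampling is the case in which they all lie to the left.
\red
\end{s-rmk}

\section{Remark on periodic sequences}\label{periodic}

Let $X$ be compact of positive genus. By the Narasimhan--Seshadri theorem \cite{NS,D1}, a stable bundle $V$ has a metric of constant scalar curvature, so
\[
\mu^+(V)=\mu^-(V)=\frac{2\pi}{{\rm Area}(X)}\cdot\frac{\deg V}{{\rm rank}\,V}.
\]
By Lemma \ref{ext}, the same holds for semistable bundles. Thus the filtration of Theorem \ref{hn} is the classical one, and each $J_i$ is a point. For periodic data, Theorem \ref{main} therefore becomes a finite problem in algebraic geometry. Here is the example promised in the introduction.

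Let $\Lambda\subset\C$ be a lattice, and let $E=\C\times\C^2$ with the scalar weight $e^{-c|\zeta|^2}$, $c>0$. Put $d:=c\,{\rm Area}(\C/\Lambda)/\pi$. Choose three distinct lines $S_1,S_2,S_3\subset(\C^2)^*$ and six distinct points $a_j,b_j\in\C/\Lambda$, $j=1,2,3$. Let $S$ assign the line $S_j$ to every point of $\C$ lying over $a_j$ or $b_j$.

Apart from the scalar weight, $E_S^*$ is the pullback of a bundle $V$ of rank $2$ and degree $6$ on $\C/\Lambda$. A line subbundle of $V$ is given by a holomorphic map $f:\C/\Lambda\to\p_1$. Its degree is $k-\deg f$, where $k$ is the number of the six points at which $f$ takes the prescribed value. A constant map gives degree at most $2$, and there are no maps of degree $1$. So the degree exceeds $3$ only if $\deg f=2$ and $k=6$. By Abel's theorem, such an $f$ exists if and only if
\[
a_1+b_1=a_2+b_2=a_3+b_3\quad\text{in }\C/\Lambda .
\]
If this relation holds, the Harder--Narasimhan slopes of $V$ are $4$ and $2$. Then $S$ is interpolating exactly when $d>4$, and sampling exactly when $d<2$. If the relation fails, $V$ is semistable. Then $S$ is interpolating exactly when $d>3$, and sampling exactly when $d<3$. An arbitrarily small displacement of one coset leads from the first case to the second, and it changes neither the directions nor the number of points per period that carry each direction.

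\end{document}
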